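# Isospectral Surfaces with Identical Nodal Counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gnutzmann, Smilansky and Søndergaard conjectured that isospectral manifolds are distinguished by the numbers of nodal domains of their eigenfunctions. We disprove this for surfaces with simple spectrum, where the nodal count involves no choice of basis. We construct arbitrarily large families of non-isometric closed surfaces of negative curvature which share both the spectrum and the nodal sequence. We also construct such a pair of flat drums, each sewn from four planar sheets. Every eigenfunction is unfolded from a single tile, and the frame on which it vanishes hides the difference between the gluings. The eigenfunctions without a frame are treated by an inclusion–exclusion argument. Examples in all higher dimensions follow.

## 1. Introduction

Sixty years ago Kac asked whether the shape of a drum can be heard [Kac]. It cannot: isospectral surfaces are produced by the methods of Sunada [Su] and Buser [Bu], and isospectral planar domains were found by Gordon, Webb and Wolpert [GWW]. Gnutzmann, Smilansky and Søndergaard proposed that the missing information lies in the *nodal sequence*, which lists the numbers of nodal domains of the successive eigenfunctions [GSS]. Their conjecture is that isospectral, non-isometric systems have different nodal sequences. Gnutzmann, Karageorge and Smilansky then asked whether the nodal sequence alone determines the shape [GKS].

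Considerable evidence was found in favour of the conjecture. Brüning, Klawonn and Puhle proved it for the four-dimensional flat tori examined in [GSS], with the counting rule used there [BKP]. Band, Shapira and Smilansky confirmed it for certain quantum graphs [BSS]. The geometry was recovered from the nodal sequence within several separable families by Karageorge and Smilansky [KS] and by Klawonn [Kl].

The known counterexamples are of two kinds. Those of Oren and Band [OB] and of Juul and Joyner [JJ] are discrete or quantum graphs. For manifolds, Brüning and Fajman found isospectral flat tori whose counts agree under a different counting rule [BF]. Isospectral flat tori exist only in dimension at least four, and all their positive eigenvalues are multiple. The nodal count varies within an eigenspace, so the outcome there depends on the rule adopted. To our knowledge, no counterexample was known among surfaces, nor among manifolds of any dimension with simple spectrum.

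Here we give counterexamples with both properties. The idea comes from the work of Band, Bersudsky and Fajman on Courant-sharp eigenvalues of 2-rep-tiles [BBF]. They sort the eigenfunctions by their behaviour under folding. All eigenfunctions in one class vanish on a common *frame*, and their nodal domains can be counted on the pieces cut out by that frame. We observe that a frame also conceals information, since the nodal domains do not depend on how the pieces are glued along it. We therefore build surfaces whose difference can be moved onto any one of their frames, but cannot be removed.

Several other ingredients have precedents. Our gluing is the reflection construction used by Davis and Januszkiewicz [DJ]. Comparing spectra one character at a time is a finite analogue of Gordon's torus method [Go], and isospectrality of mixed boundary problems is studied in [LPP]. A movable parity defect underlies the graphs of Cai, Fürer and Immerman [CFI]. Generic simplicity of eigenvalues is due to Uhlenbeck [Uh], and Zelditch treated covers under a restriction on the dimension [Ze]. Those results do not cover our perturbations, which must respect many symmetries, so we prove simplicity by a second-order argument.

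The rest of this section fixes notation and states the results. Section 2 develops the folding structure and compares the nodal counts. Closed surfaces are treated in Section 3 and flat drums in Section 4. Appendix A passes to higher dimensions. Appendix B explains why the method does not reach domains in the Euclidean plane, for which we leave the conjecture open.

### 1.1. Notations and preliminaries

Let $M$ be a connected Riemannian surface. It is either closed, or the interior of a compact surface with piecewise smooth boundary, on which we impose the Dirichlet condition. The eigenvalues of $-\Delta$ are
$$\lambda_1<\lambda_2\le\lambda_3\le\cdots.$$
Eigenfunctions are real. The *nodal domains* of an eigenfunction $\varphi$ are the components of $\{\varphi\neq0\}$, and $\nu(\varphi)$ is their number.

If the spectrum is simple, the $k$-th eigenfunction $\varphi_k$ is unique up to a factor. The nodal sequence $(\nu(\varphi_k))_{k\ge1}$ is then an invariant of $M$. We call two surfaces with simple spectrum *isonodal* if their nodal sequences coincide.

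We use unique continuation [Ar] for $(\Delta+V)h=0$, with $V$ bounded, on a connected surface. A solution is identically zero if it vanishes to infinite order at an interior point, or if it has zero Cauchy data on a smooth arc.

### 1.2. Main results

**Theorem 1.1.** *For every $N\ge2$ and $0<\eta<1$ there exist $N$ pairwise non-isometric, closed, connected, orientable, smooth Riemannian surfaces with curvature in $(-1-\eta,-1+\eta)$ which have the same simple spectrum and are isonodal.*

**Theorem 1.2.** *There exist two non-isometric compact connected flat surfaces with piecewise smooth boundary which have the same simple Dirichlet spectrum and are isonodal. Both are glued from four copies of one planar domain.*

In both theorems we prove more: for every $k$, the nodal domains of the $k$-th eigenfunctions can be matched so that matched domains have equal areas. Isospectral surfaces which are similar are isometric, so the nodal sequence also fails to determine a surface up to scaling.

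## 2. Folding structure of coloured tiles

Fix $q\in\{3,4\}$ and $K=(\mathbb Z/2)^m$ with $m\ge1$. We call $1,\dots,q$ *colours*, and let $\mathcal E$ be the set of two-element sets of colours. For $\varepsilon\in K^{\mathcal E}$ put
$$\Sigma(\varepsilon)=\sum_{e\in\mathcal E}\varepsilon_e,\qquad S=\ker\Sigma .$$
Every element of the group $S$ is its own inverse.

**Definition 2.1.** A *tile* is a compact connected Riemannian surface with piecewise smooth boundary, equipped with the following data.

1. An action of $S$ by isometries.
2. Finitely many *windows* in the boundary, with disjoint closures, which are permuted by $S$. A window is an open geodesic segment or a closed geodesic, across which the metric extends smoothly by reflection.
3. A *type* $e(W)\in\mathcal E$ and a *label* $\ell(W)\in K$ for each window $W$. Every type occurs, and
$$e(sW)=e(W),\qquad \ell(sW)=\ell(W)+s_{e(W)}\qquad(s\in S).$$

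We write $P$ for the union of the interior of the tile and its windows. The rest of the boundary, which may be empty, is the *rim*. A concrete tile is described at the start of Section 4.

Each $\varepsilon\in K^{\mathcal E}$ defines a colouring of the windows. If $W$ has type $e=\{i,j\}$ with $i<j$, set
$$c_\varepsilon(W)=\begin{cases} i,&\ell(W)=\varepsilon_e,\\ j,&\ell(W)\ne\varepsilon_e.\end{cases}$$
Each coordinate projection $S\to K$ is onto, so all labels occur within each type. Hence the windows of type $e$ carry exactly the two colours in $e$, and $c_\varepsilon$ determines $\varepsilon$. Moreover,
$$c_{\varepsilon+s}(sW)=c_\varepsilon(W)\qquad(s\in S).\tag{2.1}$$

The difference between two colourings can be moved onto the windows of any one type.

**Lemma 2.2.** *Let $\varepsilon,\varepsilon'\in K^{\mathcal E}$ and $e\in\mathcal E$. There is $s\in S$ such that $c_{\varepsilon'}(sW)=c_\varepsilon(W)$ for every window $W$ whose type is not $e$.*

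*Proof.* Put $s_f=\varepsilon_f+\varepsilon'_f$ for $f\neq e$, and choose $s_e$ so that $\Sigma(s)=0$. Then $\varepsilon+s$ and $\varepsilon'$ agree outside the coordinate $e$. Now use (2.1). ∎

Let $G=(\mathbb Z/2)^q/\langle(1,\dots,1)\rangle$, and let $g_1,\dots,g_q$ be the images of the standard basis. They are distinct, nonzero, and generate $G$. The characters of $G$ are indexed by the sets of colours $T$ of **even** cardinality, with $\chi_T(g_i)=-1$ exactly when $i\in T$.

**Definition 2.3.** The *unfolding* of $P$ determined by $\varepsilon$ is
$$M_\varepsilon=(G\times P)/\sim,\qquad (g,x)\sim(g+g_{c_\varepsilon(W)},x)\quad\text{for }x\in W.$$
The *folding map* is $\pi:M_\varepsilon\to P$, $\pi(g,x)=x$. For an even set $T$, let $\mathcal D_T^\varepsilon$ be the set of windows whose colour lies in $T$. The preimage of these windows under $\pi$ is the *$T$-frame*.

Thus $M_\varepsilon$ is a connected smooth Riemannian surface, on which $G$ acts by isometries. For a set of windows $\mathcal D$, the *$\mathcal D$-problem* is the eigenvalue problem on $P$ with the Dirichlet condition on $\mathcal D$ and on the rim, and the Neumann condition on the other windows.

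**Lemma 2.4.** *Each eigenspace of $M_\varepsilon$ is the orthogonal sum, over the even sets $T$, of the spaces of unfolded functions*
$$(\mathbf U_Tu)(g,x)=\chi_T(g)\,u(x),$$
*where $u$ solves the $\mathcal D^\varepsilon_T$-problem with the same eigenvalue. Every such function vanishes on the $T$-frame.*

*Proof.* Decompose the form domain of the Laplacian according to the characters of $G$. A function which transforms by $\chi_T$ has the form $\chi_T(g)u(x)$. Its traces from the two sides of a window of colour $i$ agree automatically if $i\notin T$. If $i\in T$, they agree exactly when $u$ vanishes on that window. The $\chi_T$-component is therefore identified with the form domain of the $\mathcal D^\varepsilon_T$-problem. This identification multiplies both the Dirichlet integral and the squared norm by $|G|$. ∎

For a component $D$ of $\{u\ne0\}\subset P$, let $C_\varepsilon(D)$ be the set of colours of the windows which meet $D$.

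**Lemma 2.5.** *Let $H\subset G$ be the subgroup generated by $\{g_i:i\in C_\varepsilon(D)\}$. Then $\pi^{-1}(D)$ consists of $|G|/|H|$ nodal domains of $\mathbf U_Tu$, each of area $|H|\operatorname{area}(D)$.*

*Proof.* We have $\{\mathbf U_Tu\neq0\}=\pi^{-1}\{u\ne0\}$. Two distinct copies $\{g\}\times D$ and $\{g'\}\times D$ meet exactly when $g'=g+g_i$ for some $i\in C_\varepsilon(D)$. Hence the components of $\pi^{-1}(D)$ correspond to the cosets of $H$. ∎

**Proposition 2.6.** *Let $\varepsilon,\varepsilon'\in K^{\mathcal E}$. There are orthogonal eigenbases $(\varphi_k)$ of $M_\varepsilon$ and $(\varphi'_k)$ of $M_{\varepsilon'}$ with the same eigenvalues, such that for every $k$ there is an area-preserving bijection between the nodal domains of $\varphi_k$ and those of $\varphi'_k$.*

*Proof.* By Lemma 2.4 we may treat each even set $T$ separately.

*The case $T\ne\emptyset$.* The set $T$ contains a pair $e$. Take $s$ from Lemma 2.2 for this pair. Windows of type $e$ carry the Dirichlet condition for both colourings, and $s$ preserves the colours of all other windows. Hence $u\mapsto u\circ s$ takes an orthogonal eigenbasis of the $\mathcal D^\varepsilon_T$-problem to one of the $\mathcal D_T^{\varepsilon'}$-problem, with the same eigenvalues.

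A nodal domain $D$ of $u$ meets no Dirichlet window, and in particular no window of type $e$. Therefore $C_{\varepsilon'}(sD)=C_\varepsilon(D)$, and Lemma 2.5 gives the bijection.

*The case $T=\emptyset$.* The problem on $P$ does not depend on the colouring and is invariant under $S$. Since $S$ acts by commuting orthogonal involutions, there is an orthogonal eigenbasis whose members satisfy $u\circ s=\pm u$ for all $s\in S$. We unfold this same basis to both surfaces.

The group $S$ permutes the nodal domains of such a $u$. Fix an orbit $\mathcal O$ of nodal domains and a set of colours $A$. Since $q\geq3$, there is a pair $e$ contained either in $A$ or in its complement. With $s$ from Lemma 2.2,
$$c_\varepsilon(W)\in A\iff c_{\varepsilon'}(sW)\in A$$
for every window $W$, including those of type $e$. The permutation $D\mapsto sD$ of $\mathcal O$ therefore gives
$$\#\{D\in\mathcal O:C_\varepsilon(D)\subset A\}=\#\{D\in\mathcal O:C_{\varepsilon'}(D)\subset A\}.$$
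This holds for every $A$. By inclusion–exclusion it remains true with "$\subset A$" replaced by "$=A$". All members of $\mathcal O$ have the same area, so Lemma 2.5 again gives the bijection. ∎

It remains to choose the tile so that the surfaces are not isometric and their spectrum is simple. We prepare a criterion for each property.

**Lemma 2.7.** *Let $F:M_\varepsilon\to M_{\varepsilon'}$ be an isometry. If $\pi\circ F=s\circ\pi$ on a nonempty open set for some $s\in S$, then $\Sigma(\varepsilon)=\Sigma(\varepsilon')$.*

*Proof.* Let $Z$ be the interior of the set where $\pi\circ F=s\circ\pi$. Consider a small convex ball which meets $Z$, and a point $z\in Z$ in this ball which does not lie over a window. Both $\pi\circ F$ and $s\circ\pi$ take a geodesic issuing from $z$ to a billiard trajectory in $P$. The two trajectories have the same initial vector, so they coincide. The whole ball is thus contained in $Z$. By connectedness, $Z=M_\varepsilon$.

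It follows that $F$ takes copies of $P$ to copies of $P$, acting on each by $s$. Two windows of a given copy lead to the same neighbouring copy exactly when they have the same colour. Hence
$$c_{\varepsilon'}(sW)=\tau(c_\varepsilon(W))$$
for a permutation $\tau$ of the colours. The windows of type $e$ show that $\tau(e)=e$. This holds for every pair $e$, and $q\ge3$, so $\tau$ is the identity. By (2.1), $\varepsilon'=\varepsilon+s$. ∎

By Proposition 2.6, simplicity need only be proved for $M_0$. For a function $\varphi$ on $M_0$ we define its *vector of branches*
$$\boldsymbol\varphi:P\to\mathbb R^{G\times S},\qquad \boldsymbol\varphi(x)=\big(\varphi(g,sx)\big)_{g\in G,\,s\in S}.$$

**Lemma 2.8.** *Let $E$ be an eigenspace of $M_0$, and let $U\subset P$ be open and nonempty. Suppose that all orthogonal $\varphi,\psi\in E$ satisfy*
$$\boldsymbol\varphi(x)\cdot\boldsymbol\psi(y)+\boldsymbol\varphi(y)\cdot\boldsymbol\psi(x)=0\qquad(x,y\in U).\tag{2.2}$$
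*Then $\dim E=1$.*

*Proof.* Write $\mathcal D_T=\mathcal D^0_T$. We first note two facts.

(a) *If $s\mathcal D_T=\mathcal D_{T'}$ for some $s\in S$, then $T=T'$.* The set $\mathcal D_T$ contains none, some but not all, or all of the windows of type $e$, according as $|T\cap e|$ is $0$, $1$ or $2$. Thus $|T\cap e|=|T'\cap e|$ for every pair $e$. Since $q\ge3$, these numbers determine $T$.

(b) *Suppose that $w_{\mathcal D}$ solves the $\mathcal D$-problem for each $\mathcal D$, with a common eigenvalue, and that $\sum_{\mathcal D}w_{\mathcal D}=0$. Then every $w_{\mathcal D}$ is zero.* Fix a window $W$. The sum over the sets $\mathcal D\ni W$ vanishes on $W$. It equals minus the sum over the remaining sets, whose normal derivative vanishes on $W$. By unique continuation both partial sums are zero. Repeating this with the other windows separates all the terms.

Now suppose that $\dim E\ge2$. Choose a unit vector $\varphi=\mathbf U_Tu\in E$ such that $u\circ s=\pm u$ whenever $s\mathcal D_T=\mathcal D_T$. This is possible because these elements $s$ act by commuting involutions on each eigenspace of the $\mathcal D_T$-problem. The orthogonal complement of $\varphi$ in $E$ is $G$-invariant, so it contains a unit vector $\psi=\mathbf U_{T'}v$.

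Applying (2.2) to $\varphi+\psi$ and $\varphi-\psi$ gives
$$\boldsymbol\varphi(x)\cdot\boldsymbol\varphi(y)=\boldsymbol\psi(x)\cdot\boldsymbol\psi(y)\qquad(x,y\in U).$$
As $y$ ranges over $U$, the functions $x\mapsto\boldsymbol\varphi(x)\cdot\boldsymbol\varphi(y)$ span the same space on $U$ as the components of $\boldsymbol\varphi$. The same is true of $\boldsymbol\psi$. Hence
$$v=\sum_{s\in S}a_s\,u\circ s$$
on $U$ for some constants $a_s$, and by unique continuation this holds on $P$.

The function $u\circ s$ solves the $s\mathcal D_T$-problem. By (b), the sum may be restricted to those $s$ with $s\mathcal D_T=\mathcal D_{T'}$. Since $v\neq0$, fact (a) gives $T=T'$, and then $v$ is a multiple of $u$. This contradicts $\psi\perp\varphi$. ∎

We shall vary the tile with a parameter in a Baire space $\mathcal X$, on which the eigenvalues of $M_0$ depend continuously. An eigenvalue of multiplicity $d$ is *persistent* at a given parameter if
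$$\lambda_{k-1}<\lambda_k=\dots=\lambda_{k+d-1}<\lambda_{k+d}$$
throughout a neighbourhood of that parameter. Here $k\ge2$, since $\lambda_1$ is always simple.

**Lemma 2.9.** *If all persistent eigenvalues are simple, then $M_0$ has simple spectrum for a dense set of parameters.*

*Proof.* The set $\mathcal X_k$ on which $\lambda_1,\dots,\lambda_k$ are simple is open, and $\mathcal X_1=\mathcal X$. In a nonempty open subset of $\mathcal X_{k-1}$, choose a parameter which minimises the multiplicity of $\lambda_k$. Multiplicity is upper semicontinuous, so $\lambda_k$ is persistent there, and hence simple. By induction every $\mathcal X_k$ is dense. Baire's theorem completes the proof. ∎

## 3. Proof of Theorem 1.1

Take $q=4$ and $2^m\ge N$. Let $P_0$ be a compact connected orientable hyperbolic surface of genus at least $\dim S$, with six geodesic boundary circles $\beta_e$, $e\in\mathcal E$. There is a surjection $\pi_1(P_0)\to S$ which is trivial on all the boundary circles. Let $P\to P_0$ be the corresponding connected cover.

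The group $S$ permutes the circles over $\beta_e$ simply transitively. Choose one of them, $W_e$, and give $sW_e$ the type $e$ and the label $s_e$. This makes $P$ a tile with empty rim.

The surfaces $M_\varepsilon$ are closed. They are also orientable: orient $\{g\}\times P$ by $\chi_{\{1,2,3,4\}}(g)$ times the orientation of $P$. Adjacent copies then receive opposite signs, as gluing by reflection requires.

Let $\widehat P$ be the double of $P$ along its boundary. Let $\mathcal X$ be the set of smooth positive functions $\rho$ on $\widehat P$ which are invariant under $S$ and under the reflection of the double. It is an open subset of a Fréchet space, hence a Baire space. Multiplying the hyperbolic metric by $\rho\in\mathcal X$ gives another tile.

**Proposition 3.1.**

1. *For a dense set of $\rho\in\mathcal X$, the spectrum of $M_0$ is simple.*
2. *For a nonempty open set of $\rho\in\mathcal X$, the curvature lies in $(-1-\eta,-1+\eta)$, and $M_\varepsilon$ is not isometric to $M_{\varepsilon'}$ whenever $\Sigma(\varepsilon)\ne\Sigma(\varepsilon')$.*

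Fix a conformal coordinate disc $U=\{|z|<1\}$ in $P$, whose $S$-translates have disjoint closures in the interior of $P$.

### 3.1. Proving Proposition 3.1(1)

Let $\lambda>0$ be persistent at $\rho$, with eigenspace $E$, and let $\varphi,\psi\in E$ be orthonormal. By Lemmas 2.8 and 2.9 it suffices to prove (2.2). Laplacians and integrals refer to the metric given by $\rho$.

For $f_0\in C_c^\infty(U)$ put $f=\sum_{s\in S}f_0\circ s$. We extend $f$ evenly to $\widehat P$ and lift it to $M_0$. Consider the metrics $\rho_t=(1+tf)\rho$. By persistence, the eigenvalue $\lambda(t)$ and its spectral projection are smooth for small $t$ [Ka]. Applying this projection and the Gram–Schmidt process, we extend $\varphi,\psi$ to smooth families $\varphi_t,\psi_t$ of eigenfunctions which are orthonormal for $\rho_t$.

*The first variation.* Differentiating $-\Delta\varphi_t=\lambda(t)(1+tf)\varphi_t$ at $t=0$ gives
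$$-(\Delta+\lambda)\dot\varphi=(\dot\lambda+\lambda f)\varphi.\tag{3.1}$$
Pairing with $\psi$, we obtain
$$0=\int_{M_0}f\varphi\psi=\int_Uf_0\;\boldsymbol\varphi\cdot\boldsymbol\psi .$$
Since $f_0$ is arbitrary, $\boldsymbol\varphi\cdot\boldsymbol\psi=0$ on $U$.

*The second variation.* The eigenvalue is also persistent at $\rho_t$, so $\boldsymbol\varphi_t\cdot\boldsymbol\psi_t=0$ on $U$ for small $t$. Therefore
$$\dot{\boldsymbol\varphi}\cdot\boldsymbol\psi+\boldsymbol\varphi\cdot\dot{\boldsymbol\psi}=0\quad\text{on }U.\tag{3.2}$$

Let $R$ be the inverse of $-(\Delta+\lambda)$ on $E^\perp$, extended by zero on $E$. Put $X_f=R(f\varphi)$ and $Y_f=R(f\psi)$. By (3.1), both $\dot\varphi-\lambda X_f$ and $\dot\psi-\lambda Y_f$ belong to $E$. So (3.2) implies
$$\mathbf X_f\cdot\boldsymbol\psi+\boldsymbol\varphi\cdot\mathbf Y_f\in\mathcal F,\qquad \mathcal F=\operatorname{span}\{\boldsymbol\alpha\cdot\boldsymbol\beta|_U:\alpha,\beta\in E\}.\tag{3.3}$$
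The space $\mathcal F$ is finite-dimensional, consists of smooth functions, and does not depend on $f_0$.

*Concentrating the perturbation.* Fix $y\in U$, and let $f_0$ run through mollifiers tending to $\delta_y$. Since $R:H^{-2}\to L^2$ is bounded, $X_f$ and $Y_f$ converge in $L^2$ to functions $X$ and $Y$. These limits also satisfy (3.3).

On $U$, the distribution $-(\Delta+\lambda)\mathbf X$ differs from $\boldsymbol\varphi(y)\delta_y$ by a smooth function, and similarly for $\mathbf Y$. Let $\Gamma$ be a scalar solution of $-(\Delta+\lambda)\Gamma=\delta_y$ near $y$. Then $\Gamma=-\frac1{2\pi}\log r+O(1)$, where $r$ is the distance to $y$. By elliptic regularity,
$$\mathbf X-\Gamma\,\boldsymbol\varphi(y)\quad\text{and}\quad\mathbf Y-\Gamma\,\boldsymbol\psi(y)$$
are smooth near $y$. It follows from (3.3) that $\Gamma h$ extends smoothly across $y$, where
$$h(x)=\boldsymbol\varphi(y)\cdot\boldsymbol\psi(x)+\boldsymbol\varphi(x)\cdot\boldsymbol\psi(y).$$

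Suppose that $h$ has finite vanishing order $j\ge0$ at $y$. Along a suitable ray from $y$ we then have $\Gamma h=(c+o(1))\,r^j\log r$ with $c\neq0$. Taylor's theorem rules this out for a smooth function. Thus $h$ vanishes to infinite order at $y$. Since $(\Delta+\lambda)h=0$, it vanishes identically, which is (2.2). ∎

### 3.2. Proving Proposition 3.1(2)

Choose a smooth function $0\le\kappa\le1$ on $P$ which is positive exactly on $U$. We require its only strict local maxima to be at $z=0,\frac12,\frac i2$, with three different values. Three small bumps on a radial plateau give such a function. Summing the translates and reflections of $\kappa$ yields an invariant function $\widehat\kappa$ on $\widehat P$.

On a closed surface of negative Euler characteristic, every smooth negative function is the curvature of exactly one metric in a given conformal class [Be, KW]. Apply this to $-1+\frac\eta2\widehat\kappa$. By uniqueness the resulting metric is invariant, so it is given by some $\rho_*\in\mathcal X$.

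Let $F:M_\varepsilon\to M_{\varepsilon'}$ be an isometry for $\rho_*$. On either surface, the components of the set where the curvature differs from $-1$ are the discs $\{g\}\times sU$. Hence $F$ maps $\{0\}\times U$ onto one of these discs:
$$F(0,x)=(g,s\Phi(x))\qquad(x\in U),$$
where $\Phi$ is an isometry of $U$.

The map $\Phi$ preserves $\kappa$, so it fixes $0$, $\frac12$ and $\frac i2$. A conformal or anticonformal automorphism of the unit disc which fixes these three points is the identity. Lemma 2.7 now gives $\Sigma(\varepsilon)=\Sigma(\varepsilon')$.

The required properties therefore hold at $\rho_*$. The curvature condition is open. Non-isometry is open as well: isometries for metrics $\rho_n\to\rho_*$ have a subsequence converging to a distance-preserving bijection for $\rho_*$, and such a map is a Riemannian isometry. Only finitely many pairs $\varepsilon,\varepsilon'$ are involved, so the claim follows. ∎

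### 3.3. Concluding the proof of Theorem 1.1

Choose $\rho$ in both sets of Proposition 3.1, and choose one $\varepsilon$ for each of the $2^m\geq N$ values of $\Sigma$. The resulting surfaces are pairwise non-isometric. By Proposition 2.6 they all have the spectrum of $M_0$, which is simple. The bases in that proposition are then the only eigenbases, up to scalar factors. The surfaces are therefore isonodal, and their nodal domains have matching areas. ∎

## 4. Proof of Theorem 1.2

Take $q=3$ and $K=\mathbb Z/2$. An element $s=(s_{12},s_{13},s_{23})\in S$ acts on the rectangle $[-6,6]\times[-4,4]$ by
$$s(x_1,x_2)=\big((-1)^{s_{12}}x_1,\ (-1)^{s_{13}}x_2\big).$$
We place eight windows on its boundary, as follows.

| Type | Windows | The label is $0$ when |
|---|---|---|
| $\{1,2\}$ | $x_1=\pm6,\ -1<x_2<1$ | $x_1>0$ |
| $\{1,3\}$ | $x_2=\pm4,\ -1<x_1<1$ | $x_2>0$ |
| $\{2,3\}$ | $x_2=\pm4,\ x_1\in(-4,-3)\cup(3,4)$ | $x_1x_2>0$ |

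Since $s_{23}=s_{12}+s_{13}$, this is a tile. Put $M=M_{(0,0,0)}$ and $M'=M_{(0,0,1)}$.

Concretely, take four sheets $A,B,C,D$. Windows of colour $1$ join $A$ to $B$ and $C$ to $D$. Those of colour $2$ join $A$ to $C$ and $B$ to $D$. Those of colour $3$ join $A$ to $D$ and $B$ to $C$. The two surfaces differ by exchanging the colours $2$ and $3$ on the four windows of the last row. Both are flat and non-orientable.

To obtain a simple spectrum we deform the rim. Let $\mathcal X$ be the Baire space of smooth functions $b$ on $\mathbb R$ which are supported in $[2,3]$ and satisfy $\sup|b|<1$. Replace the segment $\{6\}\times(2,3)$ by the arc
$$\gamma=\{(6+b(x_2),x_2):2<x_2<3\},$$
and replace its $S$-translates correspondingly. The result is again a planar tile.

**Lemma 4.1.** *For $b$ in a neighbourhood of $0$, the surfaces $M$ and $M'$ are not isometric.*

*Proof.* Let $b=0$. The boundaries have corners of angle $\pi/2$ at the corners of the sheets, and of angle $2\pi$ at the ends of the windows. At each right-angled corner, a horizontal edge of length $2$ meets a vertical edge of length $3$.

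An isometry $F$ must take such a corner to another one, matching edges of equal length. Near that corner we therefore have $\pi\circ F=s\circ\pi$ for some $s\in S$. This contradicts Lemma 2.7.

As $b\to0$, the deformed surfaces are bi-Lipschitz equivalent to the original ones with constants tending to $1$. The compactness argument of Section 3.2 extends the conclusion to small $b$. ∎

**Proposition 4.2.** *For a dense set of $b\in\mathcal X$, the spectrum of $M$ is simple.*

*Proof.* Let $\lambda$ be persistent at $b$, with eigenspace $E$, and let $\varphi,\psi\in E$ be orthonormal. Again it suffices to prove (2.2).

*The two variations.* Given $f_0\in C_c^\infty(\gamma)$, vary $b$ linearly in $t$ so that $\gamma$ has initial outward normal velocity $f_0$. The part of $\gamma$ outside $\operatorname{supp}f_0$ stays fixed. Let $f$ be the resulting normal velocity on $\partial M$.

After pulling back to a fixed surface, persistence gives smooth orthonormal families $\varphi_t,\psi_t$, as in Section 3.1. The shape derivative $\dot\varphi$ satisfies Hadamard's boundary problem [He]
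$$-(\Delta+\lambda)\dot\varphi=\dot\lambda\varphi\ \text{ in }M,\qquad \dot\varphi=-f\,\partial_n\varphi\ \text{ on }\partial M,\tag{4.1}$$
where $\dot\lambda=-\int_{\partial M}f(\partial_n\varphi)^2$.

Green's formula with $\psi$ gives $\int_{\partial M}f\,\partial_n\varphi\,\partial_n\psi=0$. Hence $\partial_n\boldsymbol\varphi\cdot\partial_n\boldsymbol\psi=0$ on $\gamma$. The same identity holds for small $t$, and we differentiate it on the fixed part of $\gamma$.

Let $X_f,Y_f$ be the projections of $\dot\varphi,\dot\psi$ onto $E^\perp$. We find that on $\gamma\setminus\operatorname{supp}f_0$ the function
$$\partial_n\mathbf X_f\cdot\partial_n\boldsymbol\psi+\partial_n\boldsymbol\varphi\cdot\partial_n\mathbf Y_f\tag{4.2}$$
agrees with an element of the finite-dimensional space
$$\mathcal F=\operatorname{span}\{\partial_n\boldsymbol\alpha\cdot\partial_n\boldsymbol\beta:\alpha,\beta\in E\}\subset C^\infty(\gamma).$$

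*Concentrating the perturbation.* Fix $y\in\gamma$, and let $f_0$ run through mollifiers tending to $\delta_y$. Define $R$ as before, now with the Dirichlet condition. Green's formula and (4.1) give
$$\int_MX_f\,\zeta=\int_{\partial M}f\,\partial_n\varphi\;\partial_n(R\zeta)\qquad(\zeta\in L^3(M)).$$
Near smooth boundary points, $R$ maps $L^3$ boundedly into $W^{2,3}\subset C^{1,1/3}$. Hence $X_f$ converges in $L^{3/2}$ to a function $X$. Likewise $Y_f\to Y$.

By (4.1) and boundary regularity, the vectors of branches converge smoothly up to $\gamma\setminus\{y\}$. On each compact subset of $\gamma\setminus\{y\}$, the limit of (4.2) thus agrees with an element of $\mathcal F$. As $\mathcal F$ is finite-dimensional, one element serves for all these subsets. In particular, the limit of (4.2) extends smoothly across $y$.

*The singularity at $y$.* Choose a conformal coordinate $\xi=(\xi_1,\xi_2)$ centred at $y$, in which the tile is locally $\{\xi_2>0\}$. The eigenvalue equation becomes $(\Delta_\xi+V)w=0$, with $V$ smooth and positive. Put $a=V(0)/2$.

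Since $\Delta_\xi(\xi_2\log|\xi|)=2\xi_2/|\xi|^2$, the operator $\Delta_\xi+V$ takes
$$\frac{\xi_2}{|\xi|^2}-a\,\xi_2\log|\xi|$$
to a bounded function. We remove this error by solving a Dirichlet problem on a small half-disc; the correction is $C^1$ near $0$. This produces a solution $\Gamma$ whose boundary value is a nonzero multiple of $\delta_0$, and which satisfies
$$\partial_2\Gamma(\xi_1,0)=\xi_1^{-2}-a\log|\xi_1|+O(1).\tag{4.3}$$

Passing to the limit in (4.1), we see that $(\Delta+\lambda)\mathbf X$ is smooth near $y$, and that $\mathbf X$ has distributional boundary value $-\partial_n\boldsymbol\varphi(y)\,\delta_y$. The analogous statement holds for $\mathbf Y$. By boundary regularity there is one constant $c\ne0$ such that
$$\mathbf X-c\,\Gamma\,\partial_n\boldsymbol\varphi(y)\quad\text{and}\quad\mathbf Y-c\,\Gamma\,\partial_n\boldsymbol\psi(y)$$
are smooth up to the boundary near $y$. Consequently $\partial_2\Gamma(\xi_1,0)\,\partial_2h(\xi_1,0)$ extends smoothly across $0$, where
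$$h(x)=\partial_n\boldsymbol\varphi(y)\cdot\boldsymbol\psi(x)+\boldsymbol\varphi(x)\cdot\partial_n\boldsymbol\psi(y).$$

Suppose that $\partial_2h(\xi_1,0)$ has finite vanishing order $j$ at $0$. Then $\xi_1^j\,\partial_2\Gamma(\xi_1,0)$ extends smoothly. By (4.3) it equals
$$\xi_1^{j-2}-a\,\xi_1^j\log|\xi_1|+O(|\xi_1|^j).$$
For $j<2$ this is unbounded. For $j\ge2$ the logarithmic term contradicts Taylor's theorem.

Thus $h$ vanishes on $\gamma$, and its normal derivative vanishes to infinite order at $y$. By the equation, all derivatives of $h$ vanish at $y$. The odd reflection of $h$ solves an equation with the bounded potential $V(\xi_1,|\xi_2|)$, so unique continuation gives $h\equiv0$.

This holds for every $y\in\gamma$. For fixed $x\in P$, the left side of (2.2) is therefore a solution in $y$ with zero Cauchy data on $\gamma$. It vanishes identically, which proves (2.2). ∎

Choose $b$ as in both Lemma 4.1 and Proposition 4.2. By Proposition 2.6, the surfaces $M$ and $M'$ have the same simple spectrum and are isonodal, with nodal domains of matching areas. This proves Theorem 1.2. ∎

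## Appendix A. Higher dimensions

**Corollary A.1.** *For all $n\ge3$ and $N\geq2$ there are $N$ pairwise non-isometric, isospectral, closed connected $n$-manifolds with the following property. The nodal count is constant on the nonzero elements of each eigenspace, and takes the same value on all $N$ manifolds. For $n\ge4$ the spectrum can be taken simple.*

*Proof.* Let $M_1,\dots,M_N$ be given by Theorem 1.1. For $n=3$ let $B$ be a circle. For $n\ge4$ let $B$ be an $(n-2)$-sphere with a metric of positive curvature and simple spectrum. Such a metric exists because metrics with simple spectrum are dense [Uh]. In both cases the nodal count is constant on each eigenspace of $B$.

For all but countably many rescalings of $B$, each eigenvalue of $M_i\times B$ is a sum $\lambda+\mu$ of eigenvalues of the factors for only one pair of values. Every eigenfunction is then a product $\varphi\otimes\psi$, and has $\nu(\varphi)\nu(\psi)$ nodal domains. This number does not depend on $i$.

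The tangent planes of $M_i$ form the negative eigenspace of the Ricci tensor of $M_i\times B$. An isometry between two products would therefore map a leaf $M_i\times\{p\}$ isometrically onto a leaf $M_j\times\{p'\}$. This forces $i=j$. ∎

## Appendix B. Planar domains

The drums of Theorem 1.2 are locally Euclidean, but they are not subsets of the plane. This restriction is inherent in the method. In all our examples, the first eigenfunctions of the two surfaces agree on suitable isometric open sets.

Suppose that the same happens for two bounded Lipschitz domains $\Omega,\Omega'\subset\mathbb R^2$ with the Dirichlet condition. After a rigid motion, their positive ground states agree on an open set, and hence on a component $V$ of $\Omega\cap\Omega'$. At each point of $\partial V$ one of the two ground states vanishes, so by continuity both do. Thus $\partial V$ meets neither $\Omega$ nor $\Omega'$, and connectedness gives $\Omega=V=\Omega'$.

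A planar Dirichlet counterexample would therefore need equal nodal counts for a reason other than local congruence of the eigenfunctions.
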